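\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,euscript,hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}.\alph{subsection}}
\renewcommand{\subsection}[1]{\par\medskip\noindent\refstepcounter{subsection}{\bf (\thesubsection) #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\scrA}{\EuScript A}
\newcommand{\scrB}{\EuScript B}
\newcommand{\scrC}{\EuScript C}
\newcommand{\scrD}{\EuScript D}
\newcommand{\scrF}{\EuScript F}
\newcommand{\scrG}{\EuScript G}
\newcommand{\scrI}{\EuScript I}
\newcommand{\scrK}{\EuScript K}
\newcommand{\iso}{\cong}
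\renewcommand{\hom}{\mathit{hom}}
\newcommand{\Tw}{\mathit{Tw}}
\newcommand{\EqTw}{\mathit{EqTw}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\Def}{\mathit{Def}}

\title{Dilating $\bC^*$-actions and the first Lefschetz thimble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seidel showed that dilating $\bC^*$-actions on Fukaya categories pass from the fibre of a Lefschetz fibration to its total space, and that the resulting $q$-intersection numbers can be computed from the vanishing cycles. We give a short proof of both statements. Objects are made equivariant by taking the generalized eigenspaces of one linear operator, and the dilation property is read off from the first term of a twisted complex.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

A $\bC^*$-action on a Fukaya category puts a second grading, the weight, on Floer cohomology. Intersection numbers then become Laurent polynomials in a variable $q$, as in the infinitesimal theory of Seidel and Solomon \cite{seidel-solomon}. The action is dilating if the top cohomology of a Lagrangian submanifold has weight $1$. The two main results of \cite{source} (Theorems 1.12 and 1.17 there) construct such actions on total spaces of Lefschetz fibrations, and compute their $q$-intersection numbers. Our purpose is to simplify the proof, keeping the statements in full.

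The argument in \cite{source}, which is the only one known to us, starts from the theorem that closed Lagrangian branes are twisted complexes of Lefschetz thimbles \cite{book}. It applies this to a branched double cover, where half of the thimbles are disjoint from the branes in question. We keep this starting point, hence obtain the same action, and we also keep the final count of Euler characteristics. In between lie two substantial steps, and we replace both.

The first step is to show that an object with vanishing deformation class can be made equivariant. In \cite[Theorem 3.4]{source}, this rests on \cite[Sections 7 and 8]{milnor}: one constructs a weak action on an $A_\infty$-module, adds all higher homotopies by obstruction theory, and strictifies. The result must then be turned back into a twisted complex. We use instead the generalized eigenspaces of an endomorphism of a finite-dimensional vector space. This device is known in algebra. We take it from the proof by Keller, Murfet and Van den Bergh that rigid modules are gradable \cite{kmv}; see also \cite[Section 4.2]{walcher} and \cite[Section 4]{amiot-oppermann}. The version closest to ours is Pan's, for rigid complexes of projective modules \cite[Proposition 3.1]{pan}. Kim \cite{kim} uses generalized eigenspaces to grade minimal $A_\infty$-categories. The observation needed here is that directedness supplies a finite-dimensional dg model, to which the device applies.

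The second step is to check that the action is dilating. In \cite{source}, one introduces matching spheres and identifies them with mapping cones \cite[Proposition 18.21]{book}. A product of Dehn twists and the long exact sequence show that these spheres detect every brane, and Poincar\'e duality then transfers their weight to that brane. We retain only the use of duality, and apply it to the first thimble which occurs in the twisted complex of the brane. Both morphism groups between the brane and that thimble can be written down directly, and comparing them gives the weight. An extremal thimble also plays a special role in \cite{fss}, and the short exact sequence we use is an elementary instance of the comparison between directed and full subcategories studied in \cite{lefschetz1}. Dehn twists remain present inside the proof of the embedding theorem of \cite{book}. Both arguments quote that theorem, which involves no group actions.

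The material is arranged in three sections:
\begin{itemize}\itemsep0.5em
\item Section \ref{sec:statements} recalls the definitions and states the two theorems.
\item Section \ref{sec:algebra} contains the two replacements, Proposition \ref{th:lift} and Lemma \ref{th:first-term}. Both are purely algebraic.
\item Section \ref{sec:fukaya} states what we need from \cite{book}, and deduces the theorems. No result of \cite{source} or \cite{milnor} is assumed.
\end{itemize}

\section{Actions and $q$-intersection numbers\label{sec:statements}}

\subsection{Weights}
We work over $\bC$, with the conventions of \cite{book}. A strictly unital $A_\infty$-category $\scrC$ with objects $Z^1,\dots,Z^r$ is {\em directed} if its morphism spaces are finite-dimensional, $\hom(Z^j,Z^j) = \bC e_j$, and $\hom(Z^i,Z^j) = 0$ for $i>j$. The {\em directed subcategory} of an ordered collection of objects (repetitions allowed) retains the morphisms from earlier to later members, and the multiples of the identities. Up to quasi-isomorphism, it is unchanged if one applies a cohomologically full and faithful functor, or replaces the objects by quasi-isomorphic ones \cite[Section 5]{book}.

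A twisted complex over a directed category has the form
\begin{equation} \label{eq:twisted}
T = \Big(\bigoplus_j W_j \otimes Z^j,\ \delta\Big), \qquad \sum_d \mu^d(\delta,\dots,\delta) = 0,
\end{equation}
where the $W_j$ are finite-dimensional graded vector spaces, and $\delta$ has degree $1$. The diagonal components of $\delta$ are $d_j \otimes e_j$, for differentials $d_j$ on $W_j$. The usual triangularity condition on $\delta$ is automatic: filter first by $j$, and then by the degree in $W_j$.

A {\em naive $\bC^*$-action} on an $A_\infty$-category is a second $\bZ$-grading of the morphism spaces, called weight, such that all $\mu^d$ and all identities have weight $0$. The twisted complex \eqref{eq:twisted} is {\em equivariant} if the $W_j$ carry weights as well, and $\delta$ has weight $0$. Such complexes form a category $\EqTw(\scrC)$, with the same morphisms as in $\Tw(\scrC)$, and again with a naive $\bC^*$-action. Write $\epsilon$ for the operator which multiplies the weight $w$ morphisms of $\scrC$ by $w$. For an arbitrary twisted complex, let $\epsilon$ act on $\delta$ through the morphisms of $\scrC$ only. Applying it to the equation in \eqref{eq:twisted} shows that $\epsilon(\delta)$ is a cocycle. Set
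\[
\Def^0_T = [\epsilon(\delta)] \in H^1(\hom(T,T)).
\]
Finally, if $W$ is finite-dimensional, with pieces $W^{d,w}$ of degree $d$ and weight $w$, set $\chi_q(W) = \sum_{d,w} (-1)^d q^w \dim W^{d,w}$.

\subsection{Dilating actions}
Let $M^{2n}$ be an exact symplectic manifold with corners \cite[Section 7]{book}, with trivialized canonical bundle. A {\em brane} is a closed connected exact Lagrangian submanifold, with a grading and a {\em Spin} structure. Branes are the objects of the Fukaya category $\scrF(M)$, and $\HF^*(L,L) \iso H^*(L;\bC)$. The following notions are those of \cite[Definitions 4.1--4.3]{source}.

\begin{definition}
A $\bC^*$-action on $\scrF(M)$ consists of a directed $A_\infty$-category $\scrC$ with a naive $\bC^*$-action, and a cohomologically full and faithful functor $\scrI: \scrF(M) \rightarrow \Tw(\scrC)$. One writes $\Def^0_L \in H^1(L;\bC)$ for the class corresponding to $\Def^0_{\scrI(L)}$. An equivariant structure on $L$ is a quasi-isomorphism from an equivariant twisted complex to $\scrI(L)$. Structures related by a quasi-isomorphism of weight $0$ are considered equivalent.
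\end{definition}

The Floer cohomology of equivariant branes carries weights, which are additive under products. The {\em $q$-intersection number} is $L_0 \cdot_q L_1 = \chi_q(\HF^*(L_0,L_1))$.

Proposition \ref{th:lift} will show that a brane with $\Def^0_L = 0$ has an equivariant structure. The isomorphism comparing two such structures is homogeneous for the weight, since $\HF^0(L,L)$ is one-dimensional. Hence, the weights on $\HF^*(L,L)$ do not depend on the choice.

\begin{definition}
The action is dilating if $\HF^n(L,L)$ has weight $1$ whenever $\Def^0_L = 0$.
\end{definition}

\subsection{Lefschetz fibrations}
Both theorems concern the following situation.

\begin{setup} \label{th:setup}
Let $\pi: E^{2n} \rightarrow D$, $n \geq 2$, be an exact Lefschetz fibration over a disc, in the sense of \cite{book}, with a trivialization of the canonical bundle of $E$. Let $F$ be the fibre over $\ast \in \partial D$. Fix a basis of vanishing paths $\gamma^1,\dots,\gamma^m$, with graded thimbles $\Delta^j$. The vanishing cycles $V^j \subset F$ carry the induced brane structures.
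\end{setup}

\begin{theorem}[Seidel] \label{th:dilating}
Assume that $\scrF(F)$ has a dilating $\bC^*$-action, for which all the classes $\Def^0_{V^j}$ vanish (as they must if $n \geq 3$). Then $\scrF(E)$ has a dilating $\bC^*$-action.
\end{theorem}

The action will be built from a choice of equivariant structures on the $V^j$, which can be arbitrary. Given that choice, let $B_q$ be the matrix with entries $V^i \cdot_q V^j$. Let $A_q$ be the upper triangular matrix which agrees with $B_q$ above the diagonal, and has diagonal entries $1$. A superscript $*$ will mean transposition combined with $q \mapsto q^{-1}$.

At $q = 1$, one is in classical Picard-Lefschetz theory \cite{agv}. Normalize the sign of intersection numbers so that they are the Euler characteristics of Floer cohomology. The thimbles form a basis of $H_n(E,F)$, in which $A_1$ is the matrix of the variation pairing (the intersection pairing, after moving the boundary of the first cycle to a nearby fibre). In particular, if $l \in \bZ^m$ is the coordinate vector of $[L] \in H_n(E,F)$, then
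\begin{equation} \label{eq:classical}
\Delta^i \cdot L = (A_1\, l)_i.
\end{equation}

\begin{theorem}[Seidel] \label{th:numbers}
For the action from Theorem \ref{th:dilating}, each equivariant brane $L \subset E$ determines a vector $l_q \in \bZ[q,q^{-1}]^m$, whose value at $q=1$ is the coordinate vector $l$ of $[L]$. These vectors satisfy
\[
B_q\, l_q = 0, \qquad L_0 \cdot_q L_1 = l_{0,q}^*\, A_q\, l_{1,q}.
\]
\end{theorem}

\section{Twisted complexes\label{sec:algebra}}

\subsection{Making objects equivariant}
The next statement is \cite[Theorem 3.4]{source}, without the assumption $H^0(\hom(T,T)) \iso \bC$ made there.

\begin{proposition} \label{th:lift}
Let $\scrC$ be a directed $A_\infty$-category with a naive $\bC^*$-action. Every twisted complex $T$ with $\Def^0_T = 0$ is quasi-isomorphic to an equivariant one.
\end{proposition}

\begin{proof}
{\em The dg case.} Suppose that $\scrC$ is a dg category. Then $R = \bigoplus_{i,j} \hom(Z^i,Z^j)$ is a finite-dimensional dg algebra, and the summands with $i<j$ form a nilpotent ideal $N$. A twisted complex is the same as a right dg module of the form
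\[
P = \bigoplus_j W_j \otimes e_j R, \qquad \partial = \partial_0 + \delta,
\]
where $\partial_0$ is induced by the differential of $R$, and $\delta$ is $R$-linear. Morphisms of twisted complexes are $R$-linear maps.

Let $\epsilon$ act on $P$ through the factors $e_jR$, so that $[\epsilon,\partial] = \epsilon(\delta)$. By assumption, $\epsilon(\delta) = [\partial,\xi]$ for an $R$-linear map $\xi$ of degree $0$. Hence
\[
\nabla = \epsilon + \xi
\]
commutes with $\partial$. If $a \in R$ has weight $w$, then $\nabla(xa) = \nabla(x)a + w\,xa$, or equivalently
\[
(\nabla - \lambda - w)(xa) = \big((\nabla-\lambda)x\big)\, a \qquad (x \in P,\ \lambda \in \bC).
\]
The generalized eigenspaces $P_\lambda$ of $\nabla$ are therefore subcomplexes, and $P_\lambda\, a \subset P_{\lambda+w}$. Give $P_\lambda$ the weight $\lfloor \mathrm{Re}\, \lambda \rfloor$. This is a second $\bZ$-grading of $P$, preserved by $\partial$ and compatible with the weights of $R$.

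It remains to choose homogeneous generators. Let $W_j'$ be a complement to $PNe_j$ in $Pe_j$, homogeneous for both gradings. Multiplication
\[
\bigoplus_j W_j' \otimes e_j R \longrightarrow P
\]
is onto because $N$ is nilpotent. Since $W_j' \iso (P/PN)e_j \iso W_j$, the two sides have the same dimension, so it is an isomorphism. Pulling back $\partial$ turns the left hand side into an equivariant twisted complex isomorphic to $T$.

{\em Reduction to the dg case.} Take the Yoneda functor $\scrG$ from $\scrC$ to the dg category of strictly unital $A_\infty$-modules, with morphisms defined by the reduced bar complex. A morphism from $\scrG Z^i$ to $\scrG Z^j$ consists of maps
\[
\hom(Z^{k_d},Z^i) \otimes \hom(Z^{k_{d-1}},Z^{k_d}) \otimes \cdots \otimes \hom(Z^{k_0},Z^{k_1}) \longrightarrow \hom(Z^{k_0},Z^j),
\]
one for each sequence $k_0 < \cdots < k_d$. These morphism spaces are thus finite-dimensional, and inherit weights. The functor $\scrG$ is strictly unital and preserves weights, since its components are given by the $\mu^d$. Let $\scrD$ be the directed subcategory of $(\scrG Z^1,\dots,\scrG Z^r)$. By the Yoneda lemma \cite[Section 2]{book}, $\scrG: \scrC \rightarrow \scrD$ is a quasi-isomorphism. (In the reduced complex, the components with $k_d = i$ and $d>0$ cancel those with $k_d<i$, leaving $\hom(Z^i,Z^j)$.)

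A quasi-isomorphism induces a quasi-equivalence on twisted complexes \cite[Lemma 3.25]{book}. The same holds for equivariant twisted complexes and their weight $0$ morphisms, because these are ordinary twisted complexes over the category formed by all weight shifts of the $Z^j$ and the weight $0$ morphisms between them. Now $\scrG T$ has differential $\delta' = \sum_d \scrG^d(\delta,\dots,\delta)$, so
\[
\epsilon(\delta') = \sum \scrG^d(\delta,\dots,\epsilon(\delta),\dots,\delta) = (\Tw\, \scrG)^1(\epsilon(\delta)).
\]
Hence $\Def^0_{\scrG T} = 0$. By the dg case, $\scrG T$ is isomorphic to an equivariant complex over $\scrD$. That in turn is quasi-isomorphic to $\scrG T'$ for an equivariant $T'$ over $\scrC$, and then $T'$ is quasi-isomorphic to $T$.
\end{proof}

\subsection{The first term\label{subsec:first}}
Let $\scrB$ be a strictly unital $A_\infty$-category with finite-dimensional morphism spaces and a naive $\bC^*$-action. Take objects $C^1,\dots,C^m$ whose identities are nonzero in cohomology, and put
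\[
Q_k = H^*(\hom_{\scrB}(C^k,C^k))/\bC[e].
\]
Let $\tilde\scrA$ be the directed subcategory of the doubled collection $(C^1,\dots,C^m,C^1,\dots,C^m)$. Denote its objects, in this order, by $(Y^1,\dots,Y^m,X^1,\dots,X^m)$.

\begin{lemma} \label{th:first-term}
Let $T$ be an equivariant twisted complex over $\tilde\scrA$, not quasi-isomorphic to zero, such that $\hom(T,Y^i)$ and $\hom(Y^i,T)$ are acyclic for all $i$. Up to a quasi-isomorphism of weight $0$, it has the form
\begin{equation} \label{eq:normal}
T = \Big(\bigoplus_{j \geq k} W_j \otimes X^j,\ \delta\Big), \qquad U = H^*(W_k,d_k) \neq 0,
\end{equation}
for some $k$. Moreover, there are weight-preserving isomorphisms
\begin{align}
\label{eq:out} H^*(\hom(T,X^k)) & \iso U^\vee, \\
\label{eq:in} H^*(\hom(X^k,T)) & \iso U \otimes Q_k[-1].
\end{align}
\end{lemma}

\begin{proof}
Let $W \otimes Z$ be the first nonzero summand of $T$, in the ordering of the $2m$ objects. The later summands form a subcomplex, with quotient $W \otimes Z$. If $W$ is acyclic, that quotient is contractible, and we can replace $T$ by the subcomplex. After repeating this, we may assume that $H^*(W) \neq 0$. Directedness gives $\hom(T,Z) = W^\vee$, so $Z$ is none of the $Y^i$. This proves \eqref{eq:normal} and \eqref{eq:out}.

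Next, compare the complexes
\begin{align*}
\hom(X^k,T) & = \big(W_k \otimes \bC e\big) \oplus \bigoplus_{j>k} W_j \otimes \hom_{\scrB}(C^k,C^j), \\
\hom(Y^k,T) & = \big(W_k \otimes \hom_{\scrB}(C^k,C^k)\big) \oplus \bigoplus_{j>k} W_j \otimes \hom_{\scrB}(C^k,C^j).
\end{align*}
Both have the differential $a \mapsto \sum_d \mu^d_{\scrB}(\delta,\dots,\delta,a)$. We therefore have a short exact sequence of complexes, compatible with weights,
\[
0 \rightarrow \hom(X^k,T) \longrightarrow \hom(Y^k,T) \longrightarrow W_k \otimes \big(\hom_{\scrB}(C^k,C^k)/\bC e\big) \rightarrow 0.
\]
On the quotient, the only part of $\delta$ which contributes is $d_k \otimes e$. By strict unitality, the quotient is a tensor product of complexes, so its cohomology is $U \otimes Q_k$. The middle term is acyclic, and the connecting map gives \eqref{eq:in}.
\end{proof}

\begin{example}
Take $m=2$ and $C^1 = C^2$, with endomorphisms spanned by $e$ and an element $f$ of degree $n-1$ and weight $1$. Let $T$ be the cone of $e: X^1 \rightarrow X^2$; this models the zero-section of $T^*S^n$. Here $k=1$. The group \eqref{eq:out} lies in degree $1$ and weight $0$, while \eqref{eq:in} is spanned by $f$. Their product lands in degree $n$ and weight $1$.
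\end{example}

\section{Fukaya categories\label{sec:fukaya}}

\subsection{Thimbles and double covers\label{subsec:cover}}
Nothing in this subsection involves $\bC^*$-actions.

\begin{theorem}[{\cite[Sections 12 and 18]{book}}] \label{th:book}
In Setup \ref{th:setup}, let $\scrA$ be the directed subcategory of $\scrF(F)$ associated to the vanishing cycles, with objects $Z^j$. There is a cohomologically full and faithful functor $\scrK: \scrF(E) \rightarrow \Tw(\scrA)$ such that, for every brane $L$,
\begin{equation} \label{eq:thimbles}
H^*(\hom(Z^j,\scrK L)) \iso \HF^*(\Delta^j,L), \qquad
H^*(\hom(\scrK L,Z^j)) \iso \HF^*(L,\Delta^j),
\end{equation}
and composition is a perfect pairing
\begin{equation} \label{eq:duality}
H^{n-*}(\hom(Z^j,\scrK L)) \otimes H^*(\hom(\scrK L,Z^j)) \longrightarrow \HF^n(L,L).
\end{equation}
\end{theorem}

The functor is that of \cite[Corollary 18.25]{book}. To locate the two properties, recall that $\scrF(E)$ and $\scrA$ both embed into a category $\scrF(\pi)$, which is generated by $\scrA$ \cite[Propositions 18.13 and 18.14, Theorem 18.24]{book}. That category is defined by taking $\bZ/2$-invariants in the Fukaya category of a branched double cover of $E$. There, $\Delta^j$ is represented by its preimage, a sphere $S^j$, and $L$ by two disjoint lifts $L_+ \sqcup L_-$. Projection to the $L_+$ component identifies \eqref{eq:duality} with the product
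\[
\HF^{n-*}(S^j,L_+) \otimes \HF^*(L_+,S^j) \longrightarrow \HF^n(L_+,L_+).
\]
This is perfect by Poincar\'e duality for closed Lagrangian submanifolds \cite[Section 12]{book}. The maximum principle identifies its two factors with the Floer groups in \eqref{eq:thimbles}.

Following \cite{source}, we will apply Theorem \ref{th:book} to the double cover itself, so we recall its construction \cite[Section 18]{book}. Choose a slightly smaller disc $D' \subset D \setminus \partial D$, large enough that the interior of $E' = \pi^{-1}(D')$ contains all critical points, and also the image of $E$ under the time $-1$ Liouville flow. Pull back $\pi$ by the double cover of $D$ branched at an interior point $b \notin D'$ near $\ast$. Add to the pulled back symplectic form a two-form from the base, supported near the ramification point. This gives a fibration $\tilde{E} \rightarrow \tilde{D}$ as in Setup \ref{th:setup}, with the same fibre $F$. It contains two copies of $E'$, on which the notions of exactness and grading are the original ones.

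Deform the $\gamma^j$ so that they end at $b$, and so that each meets $D'$ in a connected arc. Take their $2m$ lifts, and prolong these to $\partial\tilde{D}$ along one lift of the segment from $b$ to $\ast$. The result is a basis of vanishing paths, with vanishing cycles
\begin{equation} \label{eq:doubled}
(V^1,\dots,V^m,V^1,\dots,V^m).
\end{equation}
Identify $E'$ with the copy which contains the last $m$ critical points. Then the first $m$ thimbles are disjoint from $E'$, and the last $m$ agree inside $E'$ with $\Delta^1,\dots,\Delta^m$.

By the maximum principle for the projection to the base, both $E' \subset E$ and $E' \subset \tilde{E}$ induce cohomologically full and faithful functors of Fukaya categories. The first one is a quasi-equivalence, since the Liouville flow moves every brane into $E'$ by an exact isotopy (compare \cite[Proposition 18.13]{book}). Inverting it yields a cohomologically full and faithful functor
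\begin{equation} \label{eq:to-cover}
\scrF(E) \longrightarrow \scrF(\tilde{E}),
\end{equation}
whose image consists of branes in $E'$.

\subsection{Proofs of the theorems}
Let $\scrI: \scrF(F) \rightarrow \Tw(\scrC)$ be the given action. By Proposition \ref{th:lift}, each $\scrI(V^j)$ is quasi-isomorphic to an equivariant twisted complex $C^j$. Fix any such choice, and form $\tilde\scrA$ as in Section \ref{subsec:first}, with $\scrB = \EqTw(\scrC)$. This is a directed category with a naive $\bC^*$-action, and is quasi-isomorphic to the directed subcategory of \eqref{eq:doubled}. Composing \eqref{eq:to-cover} with the functor from Theorem \ref{th:book} for $\tilde{E}$, we get a $\bC^*$-action
\begin{equation} \label{eq:action}
\scrF(E) \longrightarrow \Tw(\tilde\scrA).
\end{equation}

Let $L$ be a brane, which we may assume to lie in $E'$, with an equivariant structure $T$. Since $\HF^*(L,L) \neq 0$, the complex $T$ is not quasi-isomorphic to zero. The thimbles corresponding to the $Y^i$ are disjoint from $L$, so $\hom(T,Y^i)$ and $\hom(Y^i,T)$ are acyclic by \eqref{eq:thimbles}. Lemma \ref{th:first-term} therefore applies, and we take $T$ to be of the form \eqref{eq:normal}.

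\begin{proof}[Proof of Theorem \ref{th:dilating}]
If $\Def^0_L = 0$, Proposition \ref{th:lift} provides such a $T$. The perfect pairing \eqref{eq:duality} for the object $X^k$ is a composition in $\EqTw(\tilde\scrA)$, hence preserves weights. Together with \eqref{eq:out}, it shows that
\[
H^*(\hom(X^k,T)) \iso U \otimes \HF^n(L,L).
\]
On the other hand, $V^k$ is an $(n-1)$-sphere, so \eqref{eq:in} reads
\[
H^*(\hom(X^k,T)) \iso U \otimes \HF^{n-1}(V^k,V^k)[-1].
\]
The space $U$ is nonzero and finite-dimensional. Comparing the largest weights in the two expressions, we see that the lines $\HF^n(L,L)$ and $\HF^{n-1}(V^k,V^k)$ have the same weight. That weight is $1$, because the action on $\scrF(F)$ is dilating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:numbers}]
Set $l_q = (\chi_q(W_1),\dots,\chi_q(W_m))$, where $W_j = 0$ for $j<k$. Counting dimensions of cochain spaces gives
\begin{align*}
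\chi_q(\hom(Y^i,T)) & = (B_q\, l_q)_i, \\
\chi_q(\hom(X^i,T)) & = (A_q\, l_q)_i, \\
\chi_q(\hom(T_0,T_1)) & = l_{0,q}^*\, A_q\, l_{1,q}.
\end{align*}
The left hand sides can also be computed from cohomology. The first is zero, and the third is $L_0 \cdot_q L_1$. Since $A_q$ is invertible, the second line shows that $l_q$ depends only on the equivariant brane $L$. At $q=1$, by \eqref{eq:thimbles}, the left hand side of that line becomes $\Delta^i \cdot L$. Comparison with \eqref{eq:classical} shows that $l_q$ specializes to $l$.
\end{proof}

\begin{remark}
The assumption that the action on $\scrF(F)$ is dilating was used only in the last sentence of the proof of Theorem \ref{th:dilating}. For any action with equivariant vanishing cycles, the argument shows that the top cohomology of an equivariant brane for \eqref{eq:action} has the same weight as that of one of the $V^k$.
\end{remark}

\end{document}
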